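# Convergence of persistent-walk approximations with application to periodic Lorentz gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the approximation of a lattice walk by persistent random walks with a memory of $k$ steps, for arbitrary $k$. The error in the diffusion coefficient is bounded by the change that one more step of memory makes to the expected future displacement. For regenerative walks, the approximations converge if the regeneration times have a finite third moment, and may diverge under any lower moment. We then prove convergence for every three-dimensional periodic Lorentz gas of disjoint spheres with finite horizon. For planar dispersing Lorentz gases with finite horizon, we prove that the convergence is exponential.

## 1. Introduction

A particle in a periodic array of obstacles performs a walk on the lattice of cells. Machta and Zwanzig [1] estimated its diffusion coefficient $D$ by treating the steps as independent. Gilbert and Sanders [2, 3] refined this estimate with persistent walks that remember one or two steps. Gilbert, Nguyen and Sanders [4] obtained the corresponding formulas on hypercubic lattices and compared them with simulations of a three-dimensional Lorentz gas.

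These are the first terms of a sequence $D_0,D_1,D_2,\dots$ indexed by the length of the memory. To our knowledge, its convergence to $D$ has not been proved for any dispersing billiard. Truncations of the Green–Kubo series [5] converge whenever the series does, but a persistent walk extrapolates the correlations to all times. Knight and Klages [6] compared the two schemes on an interval map. Rigorous results exist for Ulam approximations of expanding maps [7, 8], which rely on ever finer partitions of phase space. Here the cells are fixed, and their sequence need not determine the orbit.

We obtain the following results.

- An error bound holds for every $k$ and every stationary ergodic walk with a corrector (Result A).
- For regenerative walks, exponential tails give exponential convergence (Result B). Finite moments of all orders below three do not prevent $D_k\to\infty$ while $D<\infty$ (Result C).
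- For three-dimensional Lorentz gases of disjoint spheres with finite horizon, $\sum_k(D_k-D)^2<\infty$ (Result D).
- For planar dispersing Lorentz gases with finite horizon, $|D_k-D|\le C\theta^k$ with $\theta<1$ (Result E).

Result D uses the exponential mixing recently proved by Canestrari, Chen and Liverani [9], and Result E uses Young's towers [10]. Overlapping spheres and cylindrical horizons, both considered in [4], are not covered by these two results.

Section 2 treats lattice walks. Section 3 describes the billiards and their geometry, and section 4 applies the lattice results to them. Section 5 concludes.

## 2. Persistent random walks with arbitrary memory

Let $(v_n)_{n\in\mathbb Z}$ be a stationary ergodic sequence of steps, with zero mean and finitely many values in $\mathbb R^d$. A finite string of steps is a *word*. A word $w$ has length $|w|$, total displacement $\Delta(w)$ and probability $\mu(w)$. With $S_n=v_1+\dots+v_n$ and mean time $\tau$ per step,

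$$D=\frac{\sigma^2}{2d\tau},\qquad \sigma^2=\lim_{n\to\infty}\frac{\langle|S_n|^2\rangle}{n}.$$

We write $\|f\|^2=\langle|f|^2\rangle$. The positive constants $C$, $c$ and $\theta<1$ may change from line to line.

### 2.1. The $k$-step memory approximation ($k$-SMA)

The $k$-SMA is the stationary walk that follows a word $w$ of length $k$ by the step $a$ with probability $\mu(wa)/\mu(w)$. It is a Markov chain on the words of length $k$ with positive probability, irreducible by ergodicity. Any $k+1$ consecutive steps have the same law as in the original walk. Its diffusion coefficient is $D_k=\sigma_k^2/(2d\tau)$.

On a hypercubic lattice, the reduction of [4] extends to every $k\ge2$. Suppose that $\mu$ is invariant under the map $\mathsf G:e_1\mapsto e_2\mapsto\dots\mapsto e_d\mapsto-e_1$, and write $v_n=\mathsf G^{i_n}v_{n-1}$. In the $k$-SMA, the turns $i_n\in\mathbb Z_{2d}$ form a chain of order $k-1$, with stationary row vector $\mathsf p$. Let $\mathsf K(\phi)$ be its transition matrix, with each entry multiplied by $\phi^i$, where $i$ is the new turn. Since $e_1\cdot\mathsf G^ie_1=d^{-1}\sum_{\phi^d=-1}\phi^i$, summing the Green–Kubo series gives, for an aperiodic $k$-SMA,

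$$\frac{D_k}{D_0}=1+\frac2d\sum_{\phi^d=-1}\mathsf p\,\mathsf K(\phi)\,[\mathsf I-\mathsf K(\phi)]^{-1}\mathbf 1 .$$

Neither symmetry nor aperiodicity is assumed below.

### 2.2. Error of the approximation

Following Gordin [11], we call an integrable mean-zero sequence $(\gamma_n)$, jointly stationary with $(v_n)$, a *corrector* if

$$\mathbb E[\,v_1+\gamma_1-\gamma_0\mid v_j,\gamma_j,\ j\le0\,]=0. \tag{2.1}$$

Suppose that one exists. Let $\Pi_k$ be conditional expectation given $v_{-k+1},\dots,v_0$, let $U$ be the shift, and put

$$h_k=\Pi_k\gamma_0,\qquad \chi_k=h_{k+1}-h_k,\qquad \eta_k=\|\chi_k\|.$$

Note that $\Pi_k\chi_k=0$. By (2.1), $\Pi_kS_n=h_k-\Pi_k\gamma_n$, and the last term tends to zero in Cesàro mean by ergodicity. Thus $h_k$ is the expected future displacement given the last $k$ steps. The Green–Kubo formula and (2.1) give

$$\sigma^2=\|v_0\|^2+2\langle v_0\cdot h_{k+1}\rangle,\qquad h_k=\Pi_k(v_1+Uh_{k+1}). \tag{2.2}$$

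If $\gamma_0$ is square integrable, orthogonality of martingale increments also gives

$$\sigma=\|v_1+\gamma_1-\gamma_0\|. \tag{2.3}$$

The $k$-SMA has its own corrector $g_k$. It is a function of the last $k$ steps and solves the Poisson equation

$$g_k=\Pi_k(v_1+Ug_k). \tag{2.4}$$

Consider

$$\xi=v_1+Uh_{k+1}-h_k,\qquad \xi'=v_1+Ug_k-g_k .$$

Both are orthogonal to all functions of the last $k$ steps. Since $\xi'$ involves only $k+1$ consecutive steps, (2.3) for the $k$-SMA gives $\|\xi'\|=\sigma_k$. Furthermore, by (2.2),

$$\|\xi\|^2+\|h_k\|^2=\|v_0+h_{k+1}\|^2=\sigma^2+\|h_k\|^2+\eta_k^2,$$

so that $\|\xi\|^2=\sigma^2+\eta_k^2$.

With $e=g_k-h_k$, we have $(\xi'-\xi)+e=U(e-\chi_k)$. On each side the two terms are orthogonal. Taking norms, $\|e\|^2$ cancels and leaves $\|\xi'-\xi\|=\eta_k$. Expanding $\|\xi\|^2=\|\xi'-(\xi'-\xi)\|^2$ now yields

$$\sigma_k^2-\sigma^2=2\langle\xi'\cdot(\xi'-\xi)\rangle .$$

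The Cauchy–Schwarz inequality and the orthogonality of the $\chi_k$ give our first result.

**Result A.** *If the walk has a corrector, then for every $k$,*

$$|\sigma_k^2-\sigma^2|\le2\sigma_k\eta_k,\qquad\text{and hence}\qquad|\sigma_k-\sigma|\le2\eta_k. \tag{2.5}$$

*If the corrector is square integrable, then $\sum_k(\sigma_k-\sigma)^2\le4\|\gamma_0\|^2$. In particular, $\sum_k(D_k-D)^2<\infty$.*

No bound on the relaxation time of the $k$-SMA is needed. The first inequality in (2.5) is an equality for $k=0$ and a symmetric one-step persistent walk on $\mathbb Z$.

### 2.3. Regenerative walks

A walk is *regenerative* if it is the stationary concatenation of independent copies of a random non-empty word $W$, with $\mathbb E\Delta(W)=0$. The boundaries between the copies are not observed.

Let $X_n$ be the unread part of the current word, beginning with $v_{n+1}$. This is an irreducible Markov chain, with stationary law

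$$\pi(u)=\mathbb P(u\text{ is a suffix of }W)/\mathbb E|W|.$$

If $\mathbb E|W|^2<\infty$, put $\gamma(u)=\Delta(u)-\pi(\Delta)$. Then $\gamma_n=\gamma(X_n)$ is a corrector, because $v_1+\gamma_1-\gamma_0$ equals $\Delta(X_1)$ when a new word starts and vanishes otherwise.

If $\mathbb E|W|^3<\infty$, this corrector is square integrable. Then $D_k\to D$ by Result A, and (2.3) gives

$$\sigma^2=\mathbb E|\Delta(W)|^2/\mathbb E|W|. \tag{2.6}$$

### 2.4. Exponential convergence

Assume now that $\mathbb E e^{\alpha|W|}<\infty$ for some $\alpha>0$. We show that $\eta_k$ decays exponentially.

Travers [12] obtained related estimates for finite hidden Markov chains under a path-merging condition, which is not available here. We adapt instead the submultiplicative exterior-square argument of Benoist, Fraas, Pautrat and Pellegrini [13]. We apply it modulo the measures that the steps cannot detect, in the spirit of van Handel's observability [14].

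*Transfer operators.* Let $\mathcal B$ be the space of signed measures on the states of $X$, with norm $\|\nu\|_*=\sum_u|\nu(u)|e^{\alpha|u|}$. For a word $w$ of length $n$, define

$$(\nu M_w)(u')=\sum_u\nu(u)\,\mathbb P(v_1\cdots v_n=w,\ X_n=u'\mid X_0=u).$$

Then $M_{ww'}=M_wM_{w'}$. At time $n$, either the initial word is still being read, or the current word began at one of the times $1,\dots,n$. Therefore

$$\sum_{|w|=n}\big\|(\nu M_w)\mathbf 1_{|u|>L}\big\|_*\le(e^{-\alpha n}+\epsilon_L)\|\nu\|_*,\qquad \epsilon_L=\frac{\mathbb E[e^{\alpha|W|};\,|W|>L]}{1-e^{-\alpha}}. \tag{2.7}$$

The case $L=0$ gives $\sum_{|w|=n}\|\nu M_w\|_*\le C\|\nu\|_*$.

Let $\mathcal N$ consist of the $\nu$ such that $\nu M_w$ has total mass zero for every $w$, including the empty word. This subspace is closed and invariant under every $M_w$. Denote the quotient norm on $\mathcal B/\mathcal N$ by $[\nu]$.

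The functional $\nu\mapsto\nu(1)$ vanishes on $\mathcal N$. So does $\nu\mapsto\nu(\gamma)$. Indeed, by (2.1), (2.7) and the ergodic theorem for $X$, it is the Cesàro limit of $\sum_{|w|=n}\Delta(w)\,(\nu M_w)(1)$.

*Submultiplicativity.* Define

$$A(\nu,\nu')=\sup|l(\nu)l'(\nu')-l(\nu')l'(\nu)|,$$

where $l,l'$ range over the unit ball of the dual of $\mathcal B/\mathcal N$, and put

$$F_n(\nu,\nu')=\sum_{|w|=n}A(\nu M_w,\nu'M_w)^{1/2},\qquad G_n=\sup_{\|\nu\|_*,\|\nu'\|_*\le1}F_n(\nu,\nu').$$

The function $F_n$ is subadditive and homogeneous of degree $1/2$ in each argument. Since $A\le2[\nu][\nu']$, Cauchy–Schwarz and (2.7) give $G_n\le C$.

Now $F_n$ depends only on classes modulo $\mathcal N$, and is unchanged when $\nu'$ is replaced by $\nu'-t\nu$. By the Hahn–Banach theorem, $[\nu]\inf_t[\nu'-t\nu]\le A(\nu,\nu')$. Hence $F_n\le G_nA^{1/2}$. Applying this to each pair $(\nu M_w,\nu'M_w)$ with $|w|=m$ gives

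$$G_{m+n}\le G_mG_n. \tag{2.8}$$

*Point masses.* Fix a state $u$. For $w=v_1\cdots v_n$ drawn from $\mu$, set

$$\rho_n=\frac{\pi M_w}{\mu(w)},\qquad t_n=\frac{\mathbb P(X_0=u\mid w)}{\pi(u)},\qquad \zeta_n=\frac{\delta_uM_w}{\mu(w)}-t_n\rho_n .$$

The sequence $t_n$ is a bounded martingale. For each fixed word $w'$,

$$\mathbb E\,|(\zeta_nM_{w'})(1)|\le\mathbb E\,|t_{n+|w'|}-t_n|\longrightarrow0. \tag{2.9}$$

Also $|\zeta_n|\le\rho_n/\pi(u)$ pointwise, and $\rho_n$ is the conditional law of $X_n$ given $w$. Thus $\|\zeta_n\|_*$ is uniformly integrable, and $\mathbb E\|\zeta_n\mathbf 1_{|u'|>L}\|_*\to0$ as $L\to\infty$, uniformly in $n$. Only finitely many states have length at most $L$, so the laws of the $\zeta_n$ are tight in $\mathcal B$. By (2.9), every limit law is carried by $\mathcal N$. It follows that $\mathbb E[\zeta_n]\to0$, the brackets denoting the quotient norm.

For a second state $u'$, with corresponding $\zeta'_n$, we have

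$$A(\delta_uM_w,\delta_{u'}M_w)\le C_{u,u'}\,\mu(w)^2\,\|\rho_n\|_*\,\big([\zeta_n]+[\zeta_n']\big).$$

Since $\mathbb E\|\rho_n\|_*=\|\pi\|_*<\infty$, Cauchy–Schwarz gives $F_n(\delta_u,\delta_{u'})\to0$.

*Uniformity.* Let $\nu,\nu'$ lie in the unit ball. For $|w|=m$, split $\nu M_w$ and $\nu'M_w$ into their parts on $|u|\le L$ and on $|u|>L$. Subadditivity, Cauchy–Schwarz in $w$ and (2.7) give

$$G_{m+n}\le\sum_{|u|,|u'|\le L}F_n(\delta_u,\delta_{u'})+C(e^{-\alpha m}+\epsilon_L)^{1/2}.$$

Letting $n\to\infty$ and then $m,L\to\infty$ shows that $G_n\to0$. By (2.8), $G_n\le C\theta^n$.

*Expected displacements.* Let $a$ be a step and $w$ a word of length $k$. Put $\nu=\pi M_aM_w$ and $\nu'=\pi M_w$. Then $h_{k+1}(aw)=\nu(\gamma)/\nu(1)$ and $h_k(w)=\nu'(\gamma)/\nu'(1)$, so

$$\mu(aw)\mu(w)|\chi_k(aw)|=|\nu(\gamma)\nu'(1)-\nu'(\gamma)\nu(1)|\le CA(\nu,\nu').$$

As $\mu(aw)\le\mu(w)$, we obtain $\langle|\chi_k|^{1/2}\rangle\le C\sum_aF_k(\pi M_a,\pi)\le C\theta^k$. All moments of $\chi_k$ are bounded uniformly in $k$, since $\gamma_0$ has all moments. Finally,

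$$\eta_k^2\le\langle|\chi_k|^{1/2}\rangle^{1/2}\langle|\chi_k|^{7/2}\rangle^{1/2},$$

and (2.5) applies.

**Result B.** *For a regenerative walk whose word length has an exponential moment, $|D_k-D|\le C\theta^k$ for some $\theta<1$.*

### 2.5. Failure below the third moment

We now construct a walk on $\mathbb Z^3$ for which longer memory makes the approximation arbitrarily bad.

For each $k\ge k_0$, with $k_0$ large, let $N=N_k=2^{\lfloor k/10\rfloor}$. We build words $B_0,\dots,B_N$ of length $k$, each with two halves of lengths $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. Each half of $B_j$ consists of three pieces:

1. the pair $(e_2,-e_2)$ if $j\equiv0,1 \pmod 4$, and $(-e_2,e_2)$ otherwise;
2. a tag made of $e_3$, a binary label and $-e_3$, the two digits being written as these same pairs;
3. as many steps $e_1$ as are needed to fill the half.

The labels identify $k$, $j$ and the half. They can be chosen with a common length $k/10+O(\log k)$ for given $k$. Then $\Delta(B_j)=be_1$, where $b\ge k/2$ does not depend on $j$.

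Give the word

$$W_k=B_0B_1\cdots B_{N-1}B_NB_{N-1}\cdots B_0$$

probability $\epsilon N_k^{-3}$. Give the one-step word $-e_1$ the probability that makes $\mathbb E\Delta(W)=0$, and choose $\epsilon$ so that the total is one. Then $\mathbb E|W|^p<\infty$ for every $p<3$, and $D<\infty$ by section 2.3.

A tag occurs only in its own position. For $0<j<N$, the word $B_j$ is therefore followed equally often by $B_{j-1}$ and by $B_{j+1}$, whose first steps differ. Every intermediate window of length $k$ contains either the second half of $B_j$ and the first step after it, or the first half of the next block. In both cases the window determines its continuation. So the $k$-SMA goes from $B_j$ to $B_{j\pm1}$ with probability $1/2$ each, and from $B_N$ to $B_{N-1}$.

With $y_j=e_1\cdot g_k(B_j)$, equation (2.4) gives

$$y_j=b+\tfrac12(y_{j-1}+y_{j+1}),\qquad y_N=b+y_{N-1}.$$

Thus $y_{j+1}-y_{j-1}=4b(N-j)$, and $e_1\cdot\xi'=\pm2b(N-j)$ in the state $B_j$. Since $\mu(B_j)=2\epsilon N^{-3}/\mathbb E|W|$,

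$$\sigma_k^2\ge\frac{8\epsilon b^2}{N^3\,\mathbb E|W|}\sum_{j=1}^{N-1}(N-j)^2\ge ck^2 .$$

**Result C.** *There is a regenerative walk on $\mathbb Z^3$ with $\mathbb E|W|^p<\infty$ for all $p<3$ and $D<\infty$, such that $D_k\ge ck^2$ for all large $k$.*

## 3. Periodic Lorentz gases

### 3.1. The walk between cells

Consider a periodic array of disjoint closed convex obstacles in $\mathbb R^d$, with $C^3$ boundaries of positive curvature. We assume finite horizon: every line meets the interior of an obstacle. The cells form any tiling by convex polytopes with the same periods, each with a periodically chosen centre. Cubic cells as in [4] and triangular cells as in [1] are examples.

Let $T$ be the collision map modulo the periods, and $m$ its Liouville probability measure. It is ergodic in all the cases treated below. At collision $j$, the particle is at $q_j$ on the obstacle $O_j$, whose normal there is $n_j$. It leaves with unit velocity $p_j$ and flies a distance $t_j$, which is bounded above and away from zero. With $c_j=p_j\cdot n_j$, the reflection law is

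$$p_j-p_{j-1}=2c_jn_j. \tag{3.1}$$

Each passage from one cell to another is a step, equal to the difference of their centres. Flight $j$ produces a word $\omega_j$ of bounded length, possibly empty. Its displacement $f_j=\Delta(\omega_j)$ differs from $q_{j+1}-q_j$ by a bounded coboundary, so it has mean zero by time reversal.

The walk $(v_n)$ is the concatenation of the $\omega_j$. It is stationary and ergodic on the pairs $(x,i)$ with $1\le i\le|\omega_0(x)|$, under the normalised product of $m$ and counting measure. Thus $\mu(w)$ is the frequency of $w$ along almost every trajectory, and $\tau=\langle t_0\rangle/\langle|\omega_0|\rangle$.

The diffusion coefficient of the billiard is given by the usual expression

$$D_{\rm bill}=\lim_{n\to\infty}\frac{\langle|q_n-q_0|^2\rangle}{2dn\langle t_0\rangle}=\lim_{n\to\infty}\frac{\langle|f_1+\dots+f_n|^2\rangle}{2dn\langle t_0\rangle}. \tag{3.2}$$

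### 3.2. Regular flights

Call a flight *$\delta$-regular* if the following conditions hold.

- Its endpoints are at distance at least $\delta$ from the cell walls.
- It stays at distance at least $\delta$ from the faces of codimension two.
- For each obstacle within unit distance of the flight, the line of flight either misses it by at least $\delta$ or penetrates it to depth at least $\delta$.

The first condition fails with probability $O(\delta^{1/2})$, because the curvature is positive. For the other two, recall that $m$ is locally the invariant measure on lines, and that the measure of the lines meeting a convex body is proportional to its surface area. Apply this to the $\delta$-neighbourhoods of the faces, and to the outer and inner parallel bodies of the obstacles. Both failure probabilities are $O(\delta)$. Hence

$$m(\text{the flight is not }\delta\text{-regular})\le C\delta^{1/2}. \tag{3.3}$$

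Let $x$ start a $\delta$-regular flight, and let $\operatorname{dist}(x,x')\le c\delta^2$. The lines between those of $x$ and $x'$ meet the same nearby obstacles, at angles whose cosines are at least a constant times $\delta$. The flight of $x'$ therefore ends on the same obstacle, and

$$\operatorname{dist}(Tx,Tx')\le C\delta^{-1}\operatorname{dist}(x,x'),\qquad\omega_0(x')=\omega_0(x). \tag{3.4}$$

The words agree because one flight can be deformed into the other without an endpoint touching a wall or the segment touching a face of codimension two. The same statements hold backwards in time.

### 3.3. Splicing orbits in three dimensions

In this subsection $d=3$ and the obstacles are balls, $O_j$ having curvature $\kappa_j$. We show that past and future are nearly independent given a long central itinerary. We use the classical description of orbits as shortest polygons (see e.g. [15]) and a nonlinear version of the usual monotone form $\delta q\cdot\delta p$.

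We need the following fact, from [16, Lemma 4.1] and [9, Lemma 2.1]:

$$\text{there are }J\text{ and }c_*>0\text{ such that any }J\text{ consecutive collisions include one with }c_j\ge c_*. \tag{3.5}$$

*Shortest polygons.* Fix balls $O_{-N},\dots,O_N$, consecutive ones being distinct, and fix the endpoints $q_{\pm N}$. Minimise $\sum_j|q_{j+1}-q_j|$ over points $q_j$ of the solid balls. The problem is convex. Its minimisers are characterised by (3.1) with coefficients $c_j\ge0$, where $c_j=0$ at interior points. In particular, billiard orbits are minimisers.

Compare an orbit with a minimiser, marked by primes, and put $s_j=(q_j-q_j')\cdot(p_j-p_j')$. We have $(q_j-q_j')\cdot n_j\ge\kappa_j|q_j-q_j'|^2/2$ and $c_j'(q_j'-q_j)\cdot n_j'\ge0$. So, as long as the two visit the same balls,

$$s_j-s_{j-1}\ge\kappa_jc_j|q_j-q_j'|^2+\tfrac12(t_{j-1}+t_{j-1}')\,|p_{j-1}-p_{j-1}'|^2. \tag{3.6}$$

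Summing (3.6) shows that an orbit segment is determined by its balls and its two endpoints.

Suppose next that $q_{-N}=q'_{-N}$ and that the balls agree up to an index $a<N$. Then $0=s_{-N}\le\dots\le s_a\le C$. If $c_j\ge c_*$, (3.6) gives $s_{j+1}-s_{j-1}\ge cs_j\ge cs_{j-1}$. By (3.5), $s_j\le C\lambda^{2(a-j)}$ for a fixed $\lambda<1$. Using (3.6) once more,

$$c_j^{1/2}|q_j-q_j'|+|p_j-p_j'|\le C\lambda^{a-j},\qquad-N\le j<a. \tag{3.7}$$

*The spliced orbit.* Take $\varepsilon>0$ small and $a$ large, and set $\delta_j=e^{-\varepsilon(a+|j|)}$. Let $E_a$ be the set of points whose $j$th flight is $\delta_j$-regular for every $j\in\mathbb Z$. By (3.3),

$$m(E_a^c)\le Ce^{-\varepsilon a/2}.$$

Let $I_a$ be the itinerary $(O_{-a},\dots,O_a)$ modulo the periods. Take $x,y\in E_a$ with the same $I_a$, lifted so that these balls coincide. Form a shortest polygon with the initial point and past balls of $x$, and with the future balls and final point of $y$.

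By (3.7) and its time reverse, this polygon is within $\delta_j^{10}$ of the orbit of $x$ for $j\le a/2$, and of the orbit of $y$ for $j\ge-a/2$. Its velocity jumps are thus non-zero, so its vertices lie on the spheres and obey the reflection law. By section 3.2, its segments are free flights. It is therefore an orbit segment, whose phase point at time zero we denote by $[x,y]$. By (3.4),

$$\omega_j([x,y])=\begin{cases}\omega_j(x),&-N\le j\le0,\\ \omega_j(y),&0\le j<N.\end{cases} \tag{3.8}$$

*Change of measure.* Use the balls and the endpoints $q_{\pm N}$ as coordinates. Let $K_j$ be the curvature operator, just after collision $j$, of the spherical front emitted at $q_{-N}$. The cross-section of this front at $q_N$, per unit solid angle, is $t_{-N}^2\prod_{|j|<N}\det(1+t_jK_j)$. Hence $m$ has density

$$\varrho=\text{const}\cdot c_{-N}\,c_N\,t_{-N}^{-2}\prod_{|j|<N}\det(1+t_jK_j)^{-1}. \tag{3.9}$$

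The standard propagation rules [9, eq. (3.11)] read

$$K_j=R_jK^-_jR_j+\Theta_j,\qquad K^-_{j+1}=K_j(1+t_jK_j)^{-1},\qquad K^-_{-N+1}=t_{-N}^{-1}.$$

Here $R_j$ is the reflection at $q_j$. The operator $\Theta_j$ is at least $2\kappa_jc_j$ on $p_j^\perp$, and has derivatives $O(c_j^{-2})$ in $(n_j,p_j)$. The $K_j^-$ are positive and uniformly bounded.

To compare nearby orbits, identify their planes $p_j^\perp$ by the smallest rotation. The identity

$$K(1+tK)^{-1}-K'(1+tK')^{-1}=(1+tK)^{-1}(K-K')(1+tK')^{-1}$$

shows that free flight never increases differences of curvature. It contracts them by a fixed factor when $c_j\ge c_*$. Each collision adds an error $O(\delta_j^8)$ to the comparison with the orbit being followed.

Start the comparison with $x$ at time $-N$, and the comparison with $y$ at time $-\lfloor a/2\rfloor$. By (3.5), for $\varepsilon$ small enough, $K_j([x,y])$ is within $C\delta_j^8$ of $K_j(x)$ for $j\le0$, and of $K_j(y)$ for $j>0$. Since $\log\det(1+tK)$ is Lipschitz for $K\ge0$ and $t$ in the range of flight lengths, (3.9) gives

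$$\varrho([x,y])\,\varrho([y,x])=\varrho(x)\varrho(y)\,\big(1+O(e^{-\varepsilon a})\big), \tag{3.10}$$

uniformly in $N$.

Let $Q$ be the law of a pair $(x,y)$ drawn from $m$ with a common $I_a$, independently given $I_a$. The map $(x,y)\mapsto([x,y],[y,x])$ merely exchanges coordinates, so it is injective and has Jacobian one. It is defined outside a set of $Q$-measure $O(e^{-\varepsilon a/2})$. By (3.10), it preserves $Q$ up to $O(e^{-\varepsilon a/2})$ in total variation.

Let $g$ be any function of $\omega_{-N},\dots,\omega_0$ with $|g|\le1$. By (3.8), for $0<n<N$,

$$\langle g f_n\rangle=\big\langle\,\mathbb E[g\mid I_a]\,f_n\big\rangle+O(e^{-\varepsilon a/2}), \tag{3.11}$$

uniformly in $g$, $n$ and $N$.

## 4. Persistence in the finite-horizon regime

### 4.1. Three-dimensional gases

For disjoint balls in three dimensions with finite horizon, Theorem 2.3 and Remark 2.4 of [9] give, for Lipschitz functions $F$ and $G$,

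$$|\langle G\,(F\circ T^n)\rangle-\langle G\rangle\langle F\rangle|\le C\theta^n\|F\|_{\rm Lip}\|G\|_{\rm Lip}. \tag{4.1}$$

By iterating (3.4), both $I_a$ and $f_0$ are constant on the ball of radius $e^{-Ca^2}$ around any point of $E_a$. Thus $\mathbb E[g\mid I_a]$ and $f_0$ agree on $E_a$ with uniformly bounded functions whose Lipschitz norms are at most $e^{Ca^2}$. Combining (3.11) and (4.1),

$$|\langle gf_n\rangle|\le C\big(e^{Ca^2}\theta^n+e^{-\varepsilon a/2}\big).$$

Take $a=\lfloor c\sqrt n\rfloor$ with $c$ small, and let $N\to\infty$. With $\mathcal F_j$ the $\sigma$-algebra generated by the $\omega_i$, $i\le j$, we obtain

$$\big\langle|\mathbb E[f_n\mid\mathcal F_0]|\big\rangle\le Ce^{-c\sqrt n}.$$

As $f_n$ is bounded, $H=\sum_{n\ge1}\mathbb E[f_n\mid\mathcal F_0]$ converges in $L^2$. The variables $Y_j=f_j+H\circ T^j-H\circ T^{j-1}$ are martingale differences, and (3.2) becomes

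$$D_{\rm bill}=\|Y_1\|^2/(2d\langle t_0\rangle).$$

It remains to pass from collisions to steps. At the $i$th step of $\omega_0$, let $\gamma_0$ be $H$ plus the displacement of the rest of $\omega_0$, minus the constant that gives mean zero. It is square integrable because $|\omega_0|$ is bounded.

The increment $v_1+\gamma_1-\gamma_0$ vanishes unless $i=|\omega_0|$. In that case it equals $Y_1+\dots+Y_r$, where $r\ge1$ is the first index with $\omega_r$ non-empty. By stationarity,

$$\sum_{j\ge1}\big\langle|Y_j|^2\,\mathbf 1_{\{\omega_0\ne\emptyset,\ r\ge j\}}\big\rangle=\|Y_1\|^2<\infty .$$

The stopped martingale is therefore bounded in $L^2$, and optional stopping gives (2.1). The same identity and (2.3) give $\sigma^2=\|Y_1\|^2/\langle|\omega_0|\rangle$, that is, $D=D_{\rm bill}$. Result A now applies.

**Result D.** *For every three-dimensional periodic Lorentz gas of disjoint balls with finite horizon, and every choice of cells as in section 3.1, the bound (2.5) holds and*

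$$\sum_k(D_k-D_{\rm bill})^2<\infty .$$

*In particular, $D_k\to D_{\rm bill}$.*

An explicit three-dimensional billiard with finite horizon is given in [17].

### 4.2. Exponential rate

Suppose that $T$ has a Young tower with exponential tails. This holds for all planar gases of section 3.1 [10]. It also holds in higher dimensions under the sub-exponential complexity condition of Bálint and Tóth [18].

Cuny, Dedecker, Korepanov and Merlevède [19, section 2] represent such a map as follows. There are an i.i.d. sequence $\beta=(\beta_i)_{i\in\mathbb Z}$ with countably many values, a positive integer height $R(\beta_0)$ with an exponential moment, and points $x(\beta,l)$ for $0\le l<R(\beta_0)$. These points define a measure-preserving semiconjugacy from the tower over the shift, with its normalised product measure, to $(T,m)$. If $\beta$ and $\beta'$ agree on $[-n,n]$, then $\operatorname{dist}(x(\beta,l),x(\beta',l))\le C\theta^n$.

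This construction ignores the cell walls, so we must show that the walk regenerates.

*Coding radius.* Let $\Omega_i$ be the list of the $R(\beta_i)$ flight words produced during the $i$th passage through the tower. Let $r_i$ be the least $n$ for which the observed block $\beta_{[i-n,i+n]}$ determines $\Omega_i$ almost surely. The event $\{r_i\le n\}$ depends only on that block. By (3.4), it occurs whenever all these flights are $\delta$-regular with $\delta=C\theta^{n/2}$. By (3.3),

$$\mathbb P(r_0>n)\le C\langle R\rangle\,\theta^{n/4}. \tag{4.2}$$

*A Markov chain.* Put

$$l_i=\max_{j\ge i}\,(i-j+r_j),\qquad l_i'=\max_{j\le i}\,(j-i+r_j),\qquad Z_i=\big(l_i,\,l_i',\,\beta_{[i-l_i,\,i+l_i']}\big).$$

These maxima are finite by (4.2). The variable $Z_i$ has countably many values and determines $\Omega_i$.

Fix a value $z$ of $Z_0$ with positive probability and first entries $l,l'$. The event $\{Z_0=z\}$ prescribes the block $\beta_{[-l,l']}$ and imposes two further conditions. The condition $l_0=l$ involves only $\beta_{[-l,\infty)}$, and the condition $l_0'=l'$ involves only $\beta_{(-\infty,l']}$. Given $Z_0=z$, the sequences $\beta_{(l',\infty)}$ and $\beta_{(-\infty,-l)}$ are thus independent. Together with $z$, they determine $(Z_i)_{i\ge0}$ and $(Z_i)_{i\le0}$ respectively. So $Z$ is a stationary Markov chain, which is ergodic as a factor of $\beta$.

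*Return times.* Outside an event of exponentially small probability, $r_j\le\max(n,|j|)$ for all $j$. Then $Z_0$ coincides with a function of $\beta_{[-2n,2n]}$. It follows that $\mathbb P(Z_n=z\mid Z_0=z)$ converges exponentially fast to $\mathbb P(Z_0=z)>0$. Kendall's renewal theorem [20] states that such convergence implies an exponential moment for the return time $\vartheta$ to $z$.

The visits to $z$ cut the sequence $(\Omega_i)$ into i.i.d. cycles. The number $n_{\rm c}$ of flights in a cycle satisfies

$$\mathbb P(n_{\rm c}>n)\le\mathbb P(\vartheta>cn\mid Z_0=z)+\frac{\mathbb P\big(\sum_{0\le i<cn}R(\beta_i)>n\big)}{\mathbb P(Z_0=z)} .$$

For small $c$ this is exponentially small, by Chernoff's bound.

Let $W$ be the concatenation of the flight words in a cycle. Then $|W|\le Cn_{\rm c}$, and $\mathbb E\Delta(W)=0$ by the law of large numbers. After empty words are discarded, the stationary concatenation of copies of $W$ has the word frequencies $\mu$. The walk between cells is therefore regenerative with exponential tails.

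The same is true of the sequence $(f_j)$. Formula (2.6) applies to both, with the same cycle displacements, and $\mathbb E|W|/\mathbb En_{\rm c}=\langle|\omega_0|\rangle$. Hence $D=D_{\rm bill}$, and Result B applies.

**Result E.** *For every planar Lorentz gas and choice of cells as in section 3.1, there are $C<\infty$ and $\theta<1$ such that*

$$|D_k-D_{\rm bill}|\le C\theta^k\qquad\text{for all }k.$$

*The same holds in higher dimensions whenever the collision map has a Young tower with exponential tails.*

## 5. Conclusions

The one- and two-step approximations of [2–4] belong to a sequence that converges to the exact diffusion coefficient of finite-horizon Lorentz gases, both for planar dispersing obstacles and for disjoint spheres in three dimensions. The error at order $k$ is controlled by how much one more remembered step changes the expected future displacement. Normal diffusion alone does not ensure convergence, and among regenerative walks the third moment is the lowest that does.

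Some questions remain open. Our constant $\theta$ is not explicit, and in three dimensions the exponential rate requires a tower, which [9] does not construct. For the overlapping spheres of [4], Result A reduces convergence to the existence of a square-integrable corrector, which we have not proved. With a cylindrical horizon, the lengths of free flights are expected to have tails of order $n^{-3}$ [21]. This is exactly the threshold between section 2.3 and Result C, so that regime will require more information than these tails provide.
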